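\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\cs}{\mathbb C}
\newcommand{\qs}{\mathbb Q}
\newcommand{\GK}{\mathbb K}
\newcommand{\DD}{\mathbb D}
\newcommand{\An}{\mathbb A}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\bc}{\mathbf c}
\newcommand{\ba}{\mathbf a}
\newcommand{\bw}{\mathbf w}
\newcommand{\wm}{\mathsf m}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vv}{v}
\DeclareMathOperator{\ee}{e}
\DeclareMathOperator{\ff}{f}
\DeclareMathOperator{\cc}{c}
\DeclareMathOperator{\df}{df}
\DeclareMathOperator{\Ppol}{P}
\DeclareMathOperator{\Tpol}{T}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}
\title{Counting colored planar maps: the limits of algebraicity}
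\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Enumeration -- Colored planar maps -- Tutte polynomial -- Algebraic and D-finite series -- Reflection groups}

\begin{abstract}
Bernardi and Bousquet-M\'elou proved that the $q$-state Potts generating functions of planar maps and of triangulations are algebraic when $q\neq0,4$ has the form $2+2\cos(j\pi/m)$. We prove a strong converse. For every other complex $q$, and every weight $\nu\neq1$ of monochromatic edges, the series counting these maps by edges are not even D-finite. This applies to Tutte's series of properly $4$-colored triangulations.

We also treat maps with prescribed face degrees. Their Potts generating function, with the outer degree recorded, is algebraic if and only if a certain reflection group is finite. For quadrangulations and pentangulations this happens exactly when $q=1$, $2$ or $(3\pm\sqrt5)/2$. For $p$-angulations with $p\ge6$ it happens exactly when $q=1$ or $2$.
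\end{abstract}
\maketitle

\section{Introduction}

Let $\mathcal H(\tau)=q(q-1)\tau^2+q(q-1)(q-2)\tau^3+\cdots$ be the series that counts properly $q$-colored rooted triangulations by vertices. After a decade of work, Tutte~\cite{Tutte} found that
\[
2q^2(1-q)\tau+(q\tau+10\mathcal H-6\tau\mathcal H')\mathcal H''+q(4-q)(20\mathcal H-18\tau\mathcal H'+9\tau^2\mathcal H'')=0 .
\]
For some values of $q$, a polynomial equation holds as well. Let us call $q$ \emph{special} if
\[
q=2+2\cos\frac{j\pi}m\quad\text{for some integers $j,m$},\qquad\text{and}\qquad q\neq0,4 .
\]
Bernardi and Bousquet-M\'elou~\cite{BBM11} counted all $q$-colorings, with a weight $\nu$ per monochromatic edge. They proved that the resulting \emph{Potts generating function} is algebraic for special $q$, both for general planar maps and for triangulations. They later showed that it is differentially algebraic for all $q$~\cite{BBM17}. For three-colored triangulations, the algebraic equation was recently computed by Bousquet-M\'elou and Notarantonio~\cite{BMN}.

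This leaves two questions. The first is whether the special values are the only algebraic ones. The series are transcendental when $q$ is an indeterminate~\cite{BBM11}, but this says nothing about $q=4$ or $q=5$. In the limit $q=0$, which corresponds to spanning forests, series that are not D-finite were found by Bousquet-M\'elou and Courtiel~\cite{BMC}. For $q=4$, the computations of Boukraa and Maillard~\cite{BoMa} suggest that $\mathcal H$ is not D-finite.

The second question is what happens for other face degrees. The Ising model ($q=2$) remains algebraic~\cite{BK,BMS}. On the other hand, properly $3$-colored quadrangulations have a transcendental generating function~\cite{BMEP}, although $3$ is special.

\medskip
We answer the first question completely. \emph{If $q\in\cs$ is not special and $\nu\neq1$, then the series counting $q$-colored planar maps by edges, with any fixed non-zero weight per vertex, is not D-finite. Neither is the series counting $q$-colored triangulations} (Theorem~\ref{thm:count}). In particular $\mathcal H$ is not D-finite for any integer $q\ge4$.

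For the second question, we give a weight $g_k$ to each inner face of degree $k$, and assume that $G(x)=\sum_k g_kx^{k-1}$ is rational. Let $d\ge2$ be the degree of the rational function $x-tG(x)$, for generic $t$. Thus $d=2$ for general maps, $d=p-1$ for $p$-angulations, and $d=3$ for bipartite maps. We prove that \emph{for $\nu\ne1$, the Potts generating function with the outer degree recorded is algebraic if and only if one of the following holds} (Theorem~\ref{thm:main}):
\begin{equation}\label{list}
\begin{array}{lll}
q=1\text{ or }q=2,& d\text{ arbitrary}&(\text{types }A_d,\ B_d),\\
q\text{ special},& d=2&(\text{type }I_2(m)),\\
q=(3\pm\sqrt5)/2,& d=3\text{ or }4&(\text{types }H_3,\ H_4).
\end{array}
\end{equation}
The types are those of a reflection group attached to the problem. The second line contains the two families of~\cite{BBM11}. To our knowledge, the third line and the necessity of the list are new. When $d\ge3$, our negative result is weaker than for general maps and triangulations, since it concerns the series with its catalytic variable (see Section~\ref{sec:final}).

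\medskip
Several of our tools come from theoretical physics. The extra letter $b$ of Section~\ref{sec:eq} is the auxiliary matrix of Kazakov~\cite{Kazakov}, and our first functional equation is the loop equation of the two-matrix model~\cite{Eynard}. The inverse function studied in Section~\ref{sec:roots} appears in the saddle point solutions of~\cite{Daul,ZJ,ANW}, which are worked out for triangulations; see also~\cite{BoE}. For general maps, linear relations across two cuts, as in Section~\ref{sec:cuts}, were obtained in~\cite{BBG,GJSZ}. Borot and Eynard~\cite{BorotEynard} related algebraic spectral curves to finite reflection groups in another matrix model. Finally, the use of braids to study algebraic isomonodromic deformations follows Dubrovin and Mazzocco~\cite{DM}. Our proofs do not rely on the results of these papers.

\section{A first look: quadrangulations}

Let $W(x)$ count $q$-colored maps whose inner faces are quadrangles, with weights $t$ per edge, $w$ per non-root vertex and $x^{-n-1}$ for outer degree $n$. For small $t$, and $y$ not too close to $0$, the equation
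\[
x-tx^3-qtwW(x)=y
\]
has three roots $x_1,x_2,x_3$. Root-edge deletion will show that, with $\kappa=\nu/(\nu-1)$,
\[
x_1^2+x_2^2+x_3^2+\frac{2-q}q(x_1+x_2+x_3)^2-2\kappa y(x_1+x_2+x_3)=\frac2t-2q\kappa tw .
\]
When $y$ travels along a loop, the roots may be permuted. It may also happen that $x_1$ is replaced by the other solution of this quadratic equation, which is $-x_1+(q-2)(x_2+x_3)+q\kappa y$.

The linear parts of these transformations generate a group. For $q=1$, $2$ and $(3+\sqrt5)/2$, it is the symmetry group of the tetrahedron, the cube and the icosahedron. Its invariant polynomials then play the part of Tutte's invariants, and $W$ is algebraic. For $q=3$ it is the symmetry group of the triangular tiling, so that $x_1$ has infinitely many branches.

\medskip\noindent\textbf{Outline of the paper.}
After the definitions (Section~\ref{sec:def}) and the functional equations (Section~\ref{sec:eq}), we introduce the group (Section~\ref{sec:group}) and identify it with the monodromy of the roots (Section~\ref{sec:roots}). The classification~\eqref{list} is proved in Section~\ref{sec:main}. We then turn to general maps and triangulations, and attach to them a differential form on an elliptic curve (Section~\ref{sec:cuts}). We show that a D-finite counting series would vary polynomially when a period of this form is moved (Section~\ref{sec:periods}). An explicit computation shows that it does not (Section~\ref{sec:explicit}).

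\section{Definitions and notation}\label{sec:def}

Maps are planar and rooted, and the map with one vertex and no edge is included. We write $\vv(M)$, $\ee(M)$, $\ff(M)$ for the numbers of vertices, edges and faces of $M$, and $\df(M)$ for its outer degree. For $S\subseteq E(M)$, let $\cc(S)$ be the number of components of the spanning subgraph with edge set $S$. With $\be=\nu-1$, the Potts and Tutte polynomials satisfy
\begin{equation}\label{FK}
\Ppol_M(q,\nu)=\sum_{S\subseteq E(M)}q^{\cc(S)}\be^{|S|}=q\,\be^{\vv(M)-1}\Tpol_M(1+q/\be,\nu).
\end{equation}

Throughout, $q,\nu,w$ are complex numbers with $\nu\neq1$ and $w\ne0$, and $\kappa=\nu/\be$. (For $\nu=1$ the colors play no role.) The series $G(x)=\sum_{k\ge1}g_kx^{k-1}$ is a rational function $G_1/G_0$ in lowest terms, and
\[
U(x)=x-tG(x),\qquad d=\max(\deg G_1,1+\deg G_0)\ge2 .
\]
Let $\GK$ be the countable field generated by $q,\nu,w$ and the coefficients of $G_0,G_1$. Choosing algebraically independent numbers amounts to treating parameters as indeterminates.

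The \emph{weight} of a map is $\mathrm{wt}(M)=t^{\ee(M)}w^{\vv(M)-1}\prod_fg_{\deg f}$, where $f$ runs over inner faces. The Potts generating function is
\[
M(y)=\sum_{n\ge0}M_ny^n=\sum_M\frac{\Ppol_M(q,\nu)}q\,\mathrm{wt}(M)\,y^{\df(M)}.
\]
It is defined for $q=0$ as well. We mostly use $W(x)=x^{-1}M(1/x)$. A series in $t$ is \emph{D-finite} if it satisfies a non-trivial linear differential equation over $\cs(t)$. Algebraic series are D-finite.

\section{Functional equations}\label{sec:eq}

Let $H_{i,j}=\sum q^{\cc(S)-1}\be^{|S|}\mathrm{wt}(M)$. The sum runs over maps $M$ of outer degree $i+j$, and over sets $S\subseteq E(M)$ that contain the edges bordering the last $j$ sides of the outer face. Thus $H_{i,0}=M_i$. Define
\[
H(x,y)=\sum_{i,j}\frac{H_{i,j}}{x^{i+1}y^{j+1}},\qquad
\rho(y)=tw\sum_j\frac{H_{0,j}}{y^{j+1}},\qquad
\rho_1(y)=tw\sum_j\frac{H_{1,j}}{y^{j+1}},
\]
and
\[
Y(x)=U(x)-qtwW(x).
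\]
Finally, let $\Pi(x,y)$ be obtained by expanding $(U(x)-U(a))/(x-a)$ in powers of $a$, and replacing $a^i$ by $\sum_jH_{i,j}y^{-j-1}$.

\begin{Proposition}\label{prop:eq}
We have
\begin{align}
(Y(x)-y)H(x,y)&=\Pi(x,y)-W(x),\label{E1}\\
\rho^2-\kappa y\rho+\rho_1+\kappa tw&=0.\label{E2}
\end{align}
Moreover,
\begin{equation}\label{small}
H_{0,1}=\be t\sum_kg_kM_{k-1},\qquad \nu H_{0,2}=\be\Big(M_2-t\sum_kg_kM_k+(1-q)tw\Big).
\end{equation}
\end{Proposition}

\begin{proof}
The coefficients are polynomials in $q$, so we may assume that $q$ is a positive integer. Take letters $a_1,\dots,a_q,b$. Set $C(c,c')=1+\be/q$ if $c=c'\ne b$, and $C(c,c')=\be/q$ otherwise.

For a word $\wm$, let $\langle\wm\rangle$ count maps whose outer sides are labelled by the letters of $\wm$, and in which each inner face has a label $a_i$, carried by all its sides. Such a map has weight $q^{\vv(M)-1}\mathrm{wt}(M)$, times a factor $C(c,c')$ for each edge with sides $c,c'$. Re-rooting shows that $\langle\cdot\rangle$ is invariant under cyclic shifts. We extend it by linearity.

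Expand the product of the factors $C$, and let $S$ be the set of edges that contribute $\be/q$. Faces adjacent through an edge outside $S$ must have the same label. By Euler's relation, this leaves $|S|-\vv(M)+\cc(S)$ labels to choose freely. Hence $\langle a_1^ib^j\rangle=H_{i,j}$.

Deleting the edge that borders the first outer side gives
\[
\langle c\,\wm\rangle=t\sum_iC(c,a_i)\langle G(a_i)\wm\rangle+qtw\sum_{\wm=\wm_1c'\wm_2}C(c,c')\langle\wm_1\rangle\langle\wm_2\rangle .
\]
Two linear combinations of these equations are
\begin{align*}
\big\langle(U(a_1)-b)\,\wm\big\rangle&=qtw\sum_{\wm=\wm_1a_1\wm_2}\langle\wm_1\rangle\langle\wm_2\rangle,\\
\Big\langle\Big(\nu b-\frac\be q\sum_ia_i\Big)\wm\Big\rangle&=\be tw\sum_{\wm=\wm_1b\,\wm_2}\langle\wm_1\rangle\langle\wm_2\rangle .
\end{align*}
With $\wm=(x-a_1)^{-1}(y-b)^{-1}$, the first reads $U(x)H-\Pi-yH+W=qtwWH$, which is~\eqref{E1}. With $\wm=(y-b)^{-1}$, the second gives~\eqref{E2}, by symmetry of the labels.

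The first identity of~\eqref{small} is the deletion equation for the word $b$. For the second, take $\wm=a_1$ and $\wm=b$ in the two combinations, and eliminate $H_{1,1}$.
\end{proof}

\section{A reflection group}\label{sec:group}

Let $\Gamma\subset\mathrm{GL}_d(\cs)$ be generated by the permutations of coordinates and by
\[
r(x_1,\dots,x_d)=\big(-x_1+(q-2)(x_2+\cdots+x_d),\,x_2,\dots,x_d\big).
\]
Under permutations, $r$ has $d$ conjugates $r_1=r,r_2,\dots,r_d$, where $r_j$ modifies $x_j$ only. They generate a subgroup of index at most $d!$.

\begin{Proposition}\label{prop:group}
The group $\Gamma$ is finite if and only if $(q,d)$ is in the list~\eqref{list}.
\end{Proposition}

\begin{proof}
Let $(\mathbf e_j)$ be the standard basis, $\mathbf f_0=\mathbf e_1$ and $\mathbf f_j=\mathbf e_{j+1}-\mathbf e_j$. Let $s_j$ be the transposition $(j,j+1)$. Then
\[
r\mathbf f_0=-\mathbf f_0,\qquad r\mathbf f_1=\mathbf f_1+q\mathbf f_0,\qquad s_1\mathbf f_0=\mathbf f_0+\mathbf f_1,
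\]
while $r\mathbf f_j=\mathbf f_j$ and $s_j\mathbf f_0=\mathbf f_0$ for $j\ge2$. On the plane spanned by $\mathbf f_0,\mathbf f_1$, the product $rs_1$ is not scalar, and has determinant $1$ and trace $q-2$. It has infinite order unless $q$ is special.

A special $q$ is Galois conjugate to $4\cos^2(\pi/m)$ for some $m\ge3$, and conjugation does not affect finiteness. For this value, replace $\mathbf f_0$ by $\sqrt q\,\mathbf f_0$. We recognize the geometric representation of the Coxeter group whose diagram is a path with $d$ vertices and edge labels $m,3,\dots,3$. This representation is faithful, and the group is finite exactly when $d=2$, or $m\le4$, or $m=5$ and $d\le4$ \cite[Chaps.~2, 5, 6]{Humphreys}.
\end{proof}

\section{The roots and their monodromy}\label{sec:roots}

Fix $\eps>0$ such that $G$ has no pole in $|x|\le10\eps$. Let
\[
\DD=\{|y|\le8\eps\},\qquad \An=\{\eps\le|y|\le8\eps\}.
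\]
From now on $t$ is a small non-zero complex number. The total weight of maps with $n$ edges grows at most exponentially, and their outer degree is at most $2n$. Hence $W,H,\rho,\rho_1$ are holomorphic for $|x|,|y|\ge\eps/2$, infinity included. In this region $W=1/x+O(t)$, $\rho=tw/y+O(t^2)$ and $\rho_1=O(t^2)$. All constructions below depend holomorphically on $q,\nu,w$.

\begin{Lemma}\label{lem:roots}
For $|y|\ge\eps$, the equation $Y(x)=y$ has $d$ roots $x_1,\dots,x_d$ in $|x|>\eps/2$, with the following properties.
\begin{enumerate}
\item[(a)] On $\An$, we have $x_1=y+tG(y)+qtw/y+O(t^2)$, while $x_2,\dots,x_d$ extend holomorphically to $\DD$.
\item[(b)] The roots grow at most polynomially, and loops in $|y|>\eps$ permute them transitively.
\item[(c)] There are explicit polynomials $\pi_1(y),\pi_2(y)$ such that
\[
\sum_jx_j=\pi_1+q\rho,\qquad \sum_jx_j^2=\pi_2+2q\rho_1+q^2\rho^2 .
\]
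\end{enumerate}
\end{Lemma}

\begin{proof}
The function $Y$ has $d$ poles in $|x|>9\eps$, infinity included, and $Y=x+O(t)$ for $\eps/2\le|x|\le10\eps$. By the argument principle, there are $d$ roots in $|x|>\eps/2$ when $|y|\ge\eps$, and $d-1$ roots in $|x|>9\eps$ when $y\in\DD$. The expansion of the remaining root on $\An$ follows by inversion.

At a critical point of $Y$ we have $tG'(x)=1+O(t)$, hence $tG\sim G/G'$. As $t\to0$, such a point tends either to a finite pole $x_0$ of $G$, and then $Y(x)\to x_0$, or to a pole of order $k\ge2$ at infinity, and then $Y(x)\sim(1-1/k)x$. So no critical value lies in $\DD$, which proves (a). It follows that the set $\{|x|>\eps/2,\ |Y(x)|>\eps\}$ is a sphere minus $d$ disjoint discs. It is connected, which gives transitivity.

Let $c$ be the leading coefficient of the polynomial $G_0U$. Then $G_0(x)\Pi(x,y)$ is a polynomial in $x$ of degree $d-1$, with leading coefficient $c\rho/(tw)$. By~\eqref{E1},
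\[
G_0(x)(Y(x)-y)(1-qtwH)=G_0(x)\big(U(x)-y-qtw\Pi\big)=c\prod_{j=1}^d(x-x_j).
\]
This gives the growth of the roots. Define $\pi_1,\pi_2$ by the expansion at $x=\infty$
\[
\log\frac{G_0(x)(Y(x)-y)}{c\,x^d}=-\frac{\pi_1}x-\frac{\pi_2}{2x^2}+\cdots .
\]
Since $1-qtwH=1-q\rho/x-q\rho_1/x^2-\cdots$, taking logarithms gives (c).
\end{proof}

\begin{Proposition}\label{prop:refl}
On $\An$, let $h=x_1-q\rho$ and $\Delta=\kappa y-h-2\rho$. Then $\Delta=y/\be+O(t)$, and both $h$ and $\Delta^2$ extend holomorphically to $\DD$. There $\Delta^2$ has two zeros
\[
e_{1,2}=\pm2\sqrt{\be wt}+O(t),
\]
which are simple. Turning around either of them fixes $x_2,\dots,x_d$, changes $\rho$ into $\rho+\Delta$, and changes $x_1$ into
\begin{equation}\label{refl}
x_1+q\Delta=-x_1+(q-2)(x_2+\cdots+x_d-\pi_1)+q\kappa y .
\end{equation}
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:roots}, $h=\pi_1-x_2-\cdots-x_d$ is holomorphic in $\DD$. So is
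\[
2q(\rho_1-h\rho)=h^2+x_2^2+\cdots+x_d^2-\pi_2 .
\]
Thus $\rho_1-h\rho$ extends to $\DD$ when $q\ne0$, and also when $q=0$ by continuity. By~\eqref{E2},
\[
\Delta^2=(\kappa y-h)^2-4(\rho_1-h\rho+\kappa tw)
\]
extends as well. On $\An$ we have $h=y+tG(y)+O(t^2)$, so that
\[
\be^2\Delta^2=y^2-4\be wt-2\be tyG(y)+O(t^2).
\]
This estimate extends to $\DD$ by the maximum principle, and locates the zeros. Turning around one of them changes the sign of $\Delta$ and fixes $h$. The rest follows from $\rho=(\kappa y-h-\Delta)/2$ and $x_1=h+q\rho$.
\end{proof}

\section{Algebraicity for maps with prescribed face degrees}\label{sec:main}

\begin{Theorem}\label{thm:main}
Let $q\in\cs$, $\nu\neq1$, $w\neq0$, and let $G$ be rational with $d\ge2$. If $(q,d)$ is in the list~\eqref{list}, then $M(y)$ is algebraic over $\GK(t,y)$. Otherwise it is transcendental over $\cs(t,y)$.
\end{Theorem}

\subsection{Finite groups: algebraicity in the catalytic variable}
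Assume that $\Gamma$ is finite, and fix $t$. The list shows that $q\ne0$ and $(d-1)(q-2)\neq2$. Put
\[
\tilde x_j=x_j-\frac{q\kappa y-(q-2)\pi_1}{2-(d-1)(q-2)} .
\]
By~\eqref{refl}, turning around $e_1$ or $e_2$ acts on $(\tilde x_1,\dots,\tilde x_d)$ as $r$. Let $f$ be a $\Gamma$-invariant polynomial. Then $f(\tilde x_1,\dots,\tilde x_d)$ is single-valued, locally bounded and of polynomial growth. Hence it is a polynomial in $y$.

A polynomial ring is integral over the invariants of a finite group. So the $x_j$ are algebraic functions of $y$, and so are $\rho$, $h$ and $\Delta$. The inverse function $Y$, and hence $W$, are algebraic functions of $x$.

\subsection{Finite groups: algebraicity in $t$}
Keep $t$ fixed, and let $\delta$ be a derivation of the field $\cs$ that vanishes on $\GK(t)$. We show that $\delta$ kills the coefficients of $W$.

For a Laurent series $f=\sum a_n(y-y_0)^n$, put
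\[
\dot f=\sum\delta(a_n)(y-y_0)^n-\delta(y_0)f' .
\]
For a series in $1/y$, apply $\delta$ to the coefficients. These are derivations that kill $y$. If $f$ is algebraic with minimal polynomial $P$, then $\dot f=-P^\delta(y,f)/P_f(y,f)$, where $P^\delta$ is obtained by applying $\delta$ to the coefficients of $P$. Hence, on algebraic functions, $f\mapsto\dot f$ commutes with analytic continuation, and $\dot f$ is holomorphic wherever $f$ is.

Consequently, $\phi:=qtw\dot W$ and $\dot\rho$ are holomorphic outside the disc of radius $\eps$, and vanish to order $2$ at infinity. The functions $\dot h$ and $\Delta(\dot h+2\dot\rho)=-\Delta\dot\Delta$ are holomorphic in $\DD$. The chain rule, applied to $Y(x_1)=y$, gives
\begin{equation}\label{lin}
\dot h+q\dot\rho=\dot x_1=\phi(x_1)/Y'(x_1).
\end{equation}

Let $m$ be the maximum of $|\phi|$ on $|x|\ge3\eps$. The constants in the following estimates do not depend on $\delta$ or $t$. On $|y|=5\eps$, the right-hand side of~\eqref{lin} is $\phi(y)+O(tm)$. By Cauchy's formula, $\dot h=O(tm)$ for $|y|\le4\eps$.

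Now work in $L^2$ of the circle $|y|=2\eps$, and project on negative powers of $y$. The projection of $\Delta(\dot h+2\dot\rho)$ is zero. Since $\Delta=y/\be+O(t)$ and $y\dot\rho$ contains only negative powers, we get $\|\dot\rho\|=O(tm)$. Thus $\dot\rho=O(tm)$ for $|y|\ge5\eps/2$.

Finally, apply~\eqref{lin} at $y=Y(x)$ with $|x|=3\eps$. It gives $m=O(tm)$, so $m=0$ when $t$ is small.

The coefficients of $W$ are thus killed by all derivations over $\GK(t)$, and are algebraic over this field. As $W$ is algebraic over $\cs(x)$, it is algebraic over $\GK(t,x)$. So each small $t$ yields a non-zero polynomial $P$ over $\GK$ with $P(t,x,W(x))=0$ for all $x$. Since $\GK$ is countable, one polynomial serves for uncountably many $t$, and hence identically in $t$. This proves the first half of Theorem~\ref{thm:main}.

\subsection{Infinite groups}
Assume that $M(y)$ is algebraic. Then $W$ is an algebraic function of $x$ for all small $t$ outside a finite set, and we fix such a $t$. The roots $x_j$ are algebraic. By~\eqref{E1} we have $\Pi(x_j,y)=W(x_j)$, so Lagrange interpolation shows that the leading coefficient of $G_0\Pi$ is algebraic. Thus $\rho$ is algebraic too, and $(x_1,\dots,x_d,\rho)$ has finite monodromy.

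By Lemma~\ref{lem:roots}(b) and Proposition~\ref{prop:refl}, for each $j$ there is a loop that fixes the $x_i$ with $i\neq j$ and acts by
\[
x_j\mapsto x_j+q\Delta_j,\qquad\rho\mapsto\rho+\Delta_j,\qquad\text{where }\Delta_j=\kappa y-x_j+(q-2)\rho\not\equiv0 .
\]

If $q=0$, the product of the first two loops fixes the roots and adds $\pm(x_1-x_2)$ to $\rho$. It has infinite order, a contradiction.

If $q\ne0$, these loops show that the $x_j$ are linearly independent modulo $\cs[y]$. Indeed, if $\sum c_ix_i$ is a polynomial, the $j$th loop gives $c_jq\Delta_j=0$. Modulo $\cs[y]$, the $j$th loop acts as $r_j$. So $r_1,\dots,r_d$ generate a finite group, and $\Gamma$ is finite. Proposition~\ref{prop:group} completes the proof of Theorem~\ref{thm:main}.\qed

\section{The counting series of general maps and triangulations}\label{sec:cuts}

For general maps, $G=1/(1-x)$ and the counting series is $M(1)$. For triangulations, $G=x^2$ and the counting series is $M_3$. In the latter case we may take $w=1$, and $M_3$ is a series in $\tau=t^3$. When $\nu=0$, Tutte's series is $\mathcal H=q\tau^2(M_3+q-1)$.

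\begin{Theorem}\label{thm:count}
Let $q\in\cs$, $\nu\ne1$ and $w\ne0$. The counting series of general maps and of triangulations are algebraic in $t$ if $q$ is special. For all other values of $q$, they are not D-finite.
\end{Theorem}

The first assertion is that of~\cite{BBM11}, and is contained in Theorem~\ref{thm:main}. The second is proved in Sections~\ref{sec:cuts} to~\ref{sec:explicit}.

\begin{Corollary}
Let $\mu,\nu,w\in\cs$ with $w\neq0$. The series $\sum_M\Tpol_M(\mu,\nu)w^{\vv(M)-1}t^{\ee(M)}$, summed over all maps, is D-finite if and only if $(\mu-1)(\nu-1)$ is special or $\mu=\nu=1$.
\end{Corollary}

\begin{proof}
For $\nu\ne1$, use~\eqref{FK}. For $\nu=1\ne\mu$, use duality, which exchanges $\mu$ and $\nu$. For $\mu=\nu=1$ we count tree-rooted maps. By Mullin's formula~\cite{Mullin}, there are $(2i+2j)!/(i!\,(i+1)!\,j!\,(j+1)!)$ of them with $i+1$ vertices and $j+1$ faces, and the series is D-finite.
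\end{proof}

\subsection{A linear problem on two cuts}
Let $\al=q/\be$. For general maps, put $t_0=t$ and $t_1=\be wt$. The following notation lets us treat both families at once:
\[
\begin{array}{l|ccccccc}
&z&A&B&\ell_A&\ell_B&k_A&k_B\\\hline
\text{general maps}&1-y&1-x_2&-\be\rho&z&z-1&t_0&t_1\\
\text{triangulations}&ty&tx_2&\be t\rho&1&\nu z-\be&z&\nu\be\tau
\end{array}
\]
For $X=(A,B)$, define
\[
u=\ell_A-2A+\al B,\qquad v=\ell_B-2B+\be A,
\]
and two affine reflections $r_AX=(A+u,B)$ and $r_BX=(A,B+v)$. From now on $e_1,e_2$ are seen in the $z$-plane.

For general maps, $\pi_1=1+y$ and $\pi_2=1+y^2-2t+2qtw$. Thus $v=-\be\Delta$ and $u=x_2-x_1$. For $|y|\ge\eps$, Lemma~\ref{lem:roots}(c) gives
\[
u^2=z^2-4t-2qtwz/y+O(t^2).
\]
This has two simple zeros $e_{3,4}=\pm2\sqrt t+O(t)$.

For triangulations, $\pi_1=1/t$ and $\pi_2=1/t^2-2y/t$. Thus $v=\be t\Delta$, $u=t(x_1-x_2)$ and $u^2=1-4z+O(\tau/z)$. There is one simple zero $e_3=1/4+O(\tau)$, and the cut $[e_3,e_4]$ is a ray going to $+\infty$.

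With Proposition~\ref{prop:refl}, we obtain the following two properties.
\begin{enumerate}
\item[(P1)] The function $X$ is holomorphic in the plane cut along $[e_1,e_2]$ and $[e_3,e_4]$, and is holomorphic in $\sqrt{z-e_i}$ near each finite $e_i$. Crossing the first cut changes $X$ into $r_BX$. Crossing the second changes it into $r_AX$.
\item[(P2)] As $z\to\infty$, we have $X=(t_0,t_1)/z+O(z^{-2})$ for general maps. For triangulations, $u^2=1-4z+O(1/z)$ and $B=\be\tau/z+O(z^{-2})$.
\end{enumerate}
By~\eqref{small}, the counting series occur in the next terms of $B$. For general maps,
\begin{equation}\label{F}
B=\frac{t_1}z+\frac{t_1-\be F}{z^2}+\cdots,\qquad F=t_0t_1M(1).
\end{equation}
For triangulations,
\begin{equation}\label{Sigma}
B=\be\Big(\frac\tau z+\frac{F_1}{z^2}+\frac{F_2}{z^3}+\cdots\Big),\qquad \Sigma:=F_1-\nu F_2=\be\tau^2(M_3+q-1),
\end{equation}
where $F_1$ and $F_2$ are $O(\tau^2)$.

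\subsection{A conic and a differential form}
The polynomial
\[
\cC=\be(A^2-\ell_AA+k_A)+\al(B^2-\ell_BB+k_B)-qAB
\]
is invariant under $r_A$ and $r_B$. By (P1), it is an entire function of $z$ when evaluated on $X$. By (P2), it vanishes at infinity. Hence $X$ lies on the conic $\cC=0$. In particular, $A=t_0/z+\al F/z^2+\cdots$ for general maps. On the conic,
\[
N(u,v):=\be u^2+quv+\al v^2=D,\qquad\text{where}\quad D=N(\ell_A,\ell_B)+(q-4)(\be k_A+\al k_B).
\]
Here $D$ is a non-zero polynomial in $z$, of degree at most $2$.

If $q\ne4$, the zeros of $D$ are simple for small $t\ne0$. Indeed, for general maps its discriminant is $q(q-4)+O(t)$, and $D=\be(z^2-4t)$ when $q=0$. For triangulations, either $q\nu=0$ and $D$ has degree $1$, or $D$ is quadratic and its constant term alone depends on $t$.

If $q=4$, then $D=\ell^2/\be$ with $\ell=\be\ell_A+2\ell_B=\be u+2v$, and the conic reads
\[
u^2=\ell_A^2-4k_A-4\al k_B/\be+2\al\ell B/\be .
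\]
If $\ell$ has a zero $z_0$, this gives $u(z_0)^2=D_0$ for an explicit non-zero polynomial $D_0$ in $t$. Then $u$ and $v$ do not vanish at $z_0$, so $z_0$ is not a branch point.

Let $\Phi^s$ be the flow of the affine vector field $dA/ds=\al v$, $dB/ds=-\be u$. It preserves $\cC$, and both reflections conjugate $\Phi^s$ to $\Phi^{-s}$. It acts on the column vector $\bw=(u,v)$ by $e^{sJ}$, where
\[
J=\begin{pmatrix}-q&-2\al\\2\be&q\end{pmatrix},\qquad J^2=q(q-4)I .
\]
The form $\Theta=(u\,dv-v\,du)/(2N(u,v))$ is closed. It is preserved by the flow, takes the value $1$ on the vector field, and changes sign under both reflections.

Let $P=\prod(z-e_i)$, the product running over the finite branch points. By (P1) and (P2), the pull-back of $\Theta$ by $X(z,t)$ has the form
\[
\omega+\chi\,dt,\qquad\omega=\frac{Q\,dz}{2D\sqrt P},\qquad\chi=\frac{\tilde Q}{2D\sqrt P},
\]
where $Q,\tilde Q$ are polynomials in $z$ and $\deg Q\le2$. (That this form is closed is the counterpart of the differential system of~\cite{BBM17}.) The $e_i$ and the coefficients of $Q,\tilde Q$ are convergent Laurent series in $\sqrt t$.

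We have $Q(e_i)\ne0$ whenever $D(e_i)\neq0$. Indeed, one of $u,v$ then has a simple zero in the variable $\sqrt{z-e_i}$, and the other does not vanish. This applies to $e_1$, so $u$ and $v$ are linearly independent over $\cs$.

The pair $(P,Q)$ satisfies two algebraic conditions. The first is a congruence modulo $D$, void if $D$ is constant:
\begin{equation}\label{C}
q(q-4)Q^2\equiv D_z^2P\quad\text{if }q\ne4,\qquad\quad 4Q^2\equiv D_0\ell_z^2P\quad\text{if }q=4 .
\end{equation}
For $q\ne4$, it follows from the Gram identity $4DN(\bw_z)-D_z^2=q(4-q)Q^2/P$, because $PN(\bw_z)$ is a polynomial. For $q=4$, it follows from $Q/\sqrt P=(u\ell_z-\ell u_z)/2$. At a zero of $D$ that is not a branch point, \eqref{C} determines the polar part of $\omega$ up to sign, and the residue does not depend on $t$.

The second condition concerns infinity. Let $X^0$ be the point of the conic with $B^0=t_1/z$ (resp.\ $B^0=\be\tau/z$), and with $A^0$ on the same branch at infinity as $A$. Let $\omega^0+\chi^0dt$ be the pull-back of $\Theta$ by $X^0$. Its expansion at infinity has coefficients in $\cs(t)$. Since $B-B^0=O(z^{-2})$ and $dB/ds=-\be u$, we can write
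\begin{equation}\label{X0}
X=\Phi^\psi X^0,\qquad\psi=O(z^{-1}P^{-1/2}).
\end{equation}
Then $\omega-\omega^0=\psi_z\,dz$ and $\chi-\chi^0=\psi_t$. Hence
\begin{equation}\label{I}
\omega-\omega^0=O(z^{-2}P^{-1/2})\,dz .
\end{equation}
Conversely, \eqref{X0} with $\psi=\int_\infty^z(\omega-\omega^0)$ expresses $F$ and $\Sigma$ as polynomials over $\cs(t)$ in the $e_i$ and the coefficients of $Q$.

\section{Moving the periods}\label{sec:periods}

\subsection{Periods as coordinates}
Let $p_t=((e_i),Q)$ be the point defined by our solution. For fixed $t$, call a point $p=((e_i),Q)$ \emph{admissible} if its form $\omega_p$ satisfies~\eqref{C} and~\eqref{I}. These are polynomial conditions with coefficients in $\cs(t)$.

Choose loops $\gamma_i$, based near infinity, that reach the finite $e_i$ within the cut plane and turn once around them. For general maps, we choose them so that $\gamma_1\gamma_2\gamma_3\gamma_4$ is a large circle. For admissible $p$ close to $p_t$, let
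\[
\Psi_p(z)=\int_\infty^z(\omega_p-\omega_{p_t}).
\]
By~\eqref{C}, this function is holomorphic at the zeros of $D$ that are not branch points. Continuation along $\gamma_i$ changes it into $2c_i(p)-\Psi_p$ for some constant $c_i(p)$. Let $\bc=(c_i)$, so that $\bc(p_t)=0$. For general maps $\Psi_p$ is single-valued near infinity, and thus
\begin{equation}\label{rel}
c_1-c_2+c_3-c_4=0 .
\end{equation}

\begin{Lemma}\label{lem:imm}
The map $\bc$ is an embedding of the germ of admissible points at $p_t$. The field $L=\cs(t,p_t)$ is stable under $d/dt$, and contains the coefficients of $\tilde Q$.
\end{Lemma}

\begin{proof}
Let $\delta$ be a vector at $p_t$ that satisfies the linearizations of~\eqref{C} and~\eqref{I}. Assume that $\psi=\int_\infty^z\delta\omega$ changes sign along each $\gamma_i$. We claim that $\delta=0$.

If $D(e_i)=0$, then $q\neq4$ and this zero is simple. By~\eqref{C}, $q(q-4)Q(e_i)=0$, and the linearization of~\eqref{C} gives $\delta e_i=0$. So at every branch point $\delta\omega=O((z-e_i)^{-3/2})\,dz$. At the other zeros of $D$, the form $\delta\omega$ is holomorphic.

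It follows that $\psi\sqrt P$ is entire. By~\eqref{I} it vanishes at infinity, so $\psi=0$. This reads $2P\,\delta Q=Q\,\delta P$, whence $Q(e_i)\delta e_i=0$. Therefore all $\delta e_i$ vanish, and so does $\delta Q$. This proves the claim. Thus $\bc$ has an injective differential on the Zariski tangent space, which gives the first statement.

The pair $(dp_t/dt,\tilde Q)$ solves a linear system over $L$. It consists of the $t$-derivatives of~\eqref{C} and~\eqref{I}, together with
\begin{equation}\label{iso}
\partial_t\omega=\chi_z\,dz,\qquad\chi-\chi^0=O(z^{-1}P^{-1/2}).
\end{equation}
A solution of the homogeneous system is a vector $\delta$ for which $\psi$ is a rational function times $\sqrt P$. By the claim it is zero. So the solution is unique, and lies in $L$.
\end{proof}

\subsection{A consequence of D-finiteness}
Let $\ba=(1,1,-1,-1)$ for general maps, and $\ba=(1,1,0)$ for triangulations. Let $f$ stand for $F$ or $\Sigma$, seen as a function of $(t,p)$ as explained after~\eqref{I}.

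\begin{Proposition}\label{prop:poly}
Assume that $q$ is not special, and that $f(t,p_t)$ satisfies a linear differential equation of order $n$ over $\cs(t)$. Fix $t$ small enough. For small $s$, there is a unique admissible point $p(s)$ near $p_t$ with $\bc(p(s))=s\ba$, and $f(t,p(s))$ is a polynomial in $s$ of degree less than $n$. If $f(t,p_t)$ is algebraic, this polynomial is constant.
\end{Proposition}

\begin{proof}
Let $\cY$ be the Zariski closure of the curve $t\mapsto(t,p_t)$. It is irreducible, with function field $L$, and $d/dt$ is a rational vector field on it. Every identity in $L$ holds on $\cY$. In particular the points of $\cY$ are admissible, \eqref{iso} holds on $\cY$, and $f$ satisfies its differential equation along every trajectory.

Remove a proper closed subset of $\cY$, so that $\cY$ is smooth, the functions and the vector field under consideration are regular, and no new coincidence occurs among the zeros of $P$ and $D$. For small $t\neq0$, our curve avoids this subset, and the differential equation is non-singular. Let $\cY_t$ be the germ at $p_t$ of the fibre of $\cY$ over $t$. By Lemma~\ref{lem:imm}, $\bc$ identifies $\cY_t$ with a smooth germ $Z$ at the origin. Put $b=c_1-c_2$.

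\smallskip\noindent\emph{Step 1: turning around $t=0$.}
When $t$ goes twice around a small circle, our curve closes up. Following the nearby trajectories defines an automorphism $\eta$ of $\cY_t$.

Along a trajectory, \eqref{iso} gives $\partial_t\Psi_p=\chi_p-\chi_{p_t}$, which changes sign along each $\gamma_i$. So the $c_i$ remain constant if the loops are deformed with the branch points. Hence $\eta$ acts on $\bc$ through the braid described by the $e_i$.

For general maps, the pairs $(e_1,e_2)$ and $(e_3,e_4)$ each make one full turn, in the same direction. For triangulations, the pair $(e_1,e_2)$ makes three full turns, and $e_3$ stays near $1/4$. A half-turn replaces $(\gamma_1,\gamma_2)$ by $(\gamma_1\gamma_2\gamma_1^{-1},\gamma_1)$, or performs the inverse move. It therefore adds $\pm(c_1-c_2)$ to both $c_1$ and $c_2$. The same holds for $(c_3,c_4)$, with the same sign. Using~\eqref{rel}, we find
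\begin{equation}\label{twist}
\bc\circ\eta=\bc+jb\,\ba
\end{equation}
for some non-zero integer $j$.

\smallskip\noindent\emph{Step 2: $b$ does not vanish identically on $Z$.}
Let $E$ be the elliptic curve of $\sqrt P$, and let $\Lambda$ be the discrete group of numbers $c$ such that $e^{cJ}=\pm I$. For our solution, $d(\bw/\sqrt D)=\omega J\bw/\sqrt D$. So continuation along a closed curve of $E$ multiplies $\bw$ by $\pm\exp(J\oint\omega)$.

Recall that $u,v$ are linearly independent. The monodromy is trivial around the poles of $\omega$ and along $\gamma_1\gamma_2$, so these periods lie in $\Lambda$. By~\eqref{C} and~\eqref{I}, the residues are constant on $\cY$. Along $\gamma_2\gamma_3$, the monodromy is the product of the two reflections. On $\bw$ this is a non-scalar matrix with determinant $1$ and trace $q-2$. It has infinite order, since $q$ is not special. So no non-zero integer multiple of the period along $\gamma_2\gamma_3$ lies in $\Lambda$.

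Suppose that $b=0$ on $Z$. Since $\bc$ is constant along trajectories, the period along $\gamma_1\gamma_2$ is constant on an open set of $\cY$. It then keeps its value under continuation along every loop of $\cY$.

Now the cross-ratio of the four branch points of $E$ degenerates as $t\to0$, so it is not constant on $\cY$. A dominant morphism from $\cY$ to $\cs\setminus\{0,1\}$ has an image of finite index on fundamental groups. Hence the monodromy of $\cY$ on $H_1(E,\mathbb Z)$ has finite index in $\mathrm{SL}_2(\mathbb Z)$. Some loop thus sends the class of $\gamma_1\gamma_2$ to a class with a non-zero coefficient on $\gamma_2\gamma_3$. This puts a non-zero multiple of the latter period in $\Lambda$, a contradiction.

\smallskip\noindent\emph{Step 3: conclusion.}
Let $\partial_\ba$ be the derivative in the direction $\ba$, and let $\mathsf N=jb\,\partial_\ba$. Since $\partial_\ba b=0$, equation~\eqref{twist} says that $\eta$ acts on functions of $\bc$ as $\exp\mathsf N$. On jets of any given order at the origin, $\mathsf N$ is nilpotent, and is thus a polynomial in $\exp\mathsf N$. So $\mathsf N$ preserves the ideal of $Z$. This ideal is prime and does not contain $b$. Hence $\partial_\ba$ is tangent to $Z$, and $Z$ contains the points $s\ba$. Uniqueness of $p(s)$ follows from Lemma~\ref{lem:imm}.

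Let $\Xi$ be the characteristic polynomial of the monodromy of the linear differential equation along our double circle. It has degree $n$, and $\Xi(\exp\mathsf N)f=0$ on $Z$. Write $\Xi(e^x)=x^i\,\Xi_1(x)$ with $\Xi_1(0)\ne0$, so that $i\le n$. The operator $\Xi_1(\mathsf N)$ is invertible on jets, so
\[
0=\mathsf N^if=(jb)^i\partial_\ba^if .
\]
Thus $\partial_\ba^nf=0$ on $Z$. Finally, an element of $L$ that is algebraic over $\cs(t)$ is constant on $\cY_t$.
\end{proof}

\section{Explicit deformations}\label{sec:explicit}

We now compute $f(t,p(s))$. Write $e^{sJ}=\mathsf c\,I+\mathsf s\,J$ and put
\[
\si=\frac{2\mathsf s}{\mathsf c-q\mathsf s},\qquad m=1+q\si+q\si^2 .
\]
If $q\neq0,4$, then $\si$ is a non-constant rational function of $\exp\big(s\sqrt{q(q-4)}\big)$. If $q=0$ then $\si=2s$, and if $q=4$ then $\si=2s/(1-4s)$.

The reflection $\Phi^{-s}r_A\Phi^s$ fixes the line $u-\al\si v=0$ pointwise and preserves $B+\be\si A$. Likewise, $\Phi^sr_B\Phi^{-s}$ fixes the line $v-\be\si u=0$ and preserves $A+\al\si B$. These properties characterize the two reflections.

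\begin{Lemma}\label{lem:ident}
Let $X_s$ and its branch points depend holomorphically on $s$, with $X_0=X$. Assume that $X_s$ satisfies \textup{(P1)} and \textup{(P2)}, except that $r_B$ is replaced by $\Phi^sr_B\Phi^{-s}$ and, for general maps only, $r_A$ is replaced by $\Phi^{-s}r_A\Phi^s$. Then $X_s$ defines the point $p(s)$, and $f(t,p(s))$ is read from the expansion of $B_s$ as in \eqref{F} or \eqref{Sigma}.
\end{Lemma}

\begin{proof}
The new reflections preserve $\cC$ and change the sign of $\Theta$. So $X_s$ lies on the conic, and the proofs of~\eqref{C}, \eqref{X0} and~\eqref{I} apply to it. It defines an admissible point $p$, and $X_s=\Phi^{\Psi_p}X$.

Continuing this identity along $\gamma_1$ gives $\Phi^{2s}r_BX_s=\Phi^{2c_1}r_BX_s$. Hence $c_1=s$ for small $s$. The other $c_i$ are obtained in the same way.
\end{proof}

We construct $X_s$ from the solution of the same problem with nearby parameters, whose data carry a hat. Assume that $q$ is not special and that the counting series is D-finite. By Proposition~\ref{prop:poly}:
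\begin{quote}
$(*)$\quad the coefficients in $t$ of $f(t,p(s))$ are polynomials in $s$, of bounded degree.
\end{quote}
We derive a contradiction for each family.

\subsection{General maps}
Put $n=1+4\si+q\si^2$, $\xi=1-\al\si$, $\zeta=1-\be\si$ and $k=(1-q\si^2)/(\xi\zeta)$. Take
\[
\hat\al=\frac{\al n\zeta}{m\xi},\quad\hat\be=\frac{\be n\xi}{m\zeta},\quad
\hat t_0=\frac{m(t_0+\al\si t_1)}{(1-q\si^2)\xi k^2},\quad
\hat t_1=\frac{m(t_1+\be\si t_0)}{(1-q\si^2)\zeta k^2},
\]
and define
\[
z=k\hat z-\frac{\al\si}\xi,\qquad A_s=\frac km(\xi\hat A-\al\si\zeta\hat B),\qquad B_s=\frac km(\zeta\hat B-\be\si\xi\hat A).
\]
Then $u-\al\si v=k\xi\hat u$ and $v-\be\si u=k\zeta\hat v$. Moreover $B_s+\be\si A_s$ and $A_s+\al\si B_s$ are multiples of $\hat B$ and $\hat A$ respectively. So $X_s$ has the required reflections, and the choice of $\hat t_0,\hat t_1$ gives (P2). The coefficient of $z^{-2}$ in $B_s$ yields
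\begin{equation}\label{Fs}
F_s:=F(t,p(s))=-\frac{\si(t_0+t_1)}{\xi\zeta}+\frac{n(t_0+\al\si t_1)(t_1+\be\si t_0)}{(1-q\si^2)^2}\,\hat M(1).
\end{equation}
With $\mu=1+\al$, we have $M(1)=\sum_M\Tpol_M(\mu,\nu)t_1^{\vv(M)-1}t_0^{\ff(M)-1}$ by~\eqref{FK}, so that
\[
M(1)=1+(\mu t_1+\nu t_0)+\big(2\mu^2t_1^2+(4\mu\nu+\mu+\nu)t_0t_1+2\nu^2t_0^2\big)+\cdots .
\]

\smallskip\noindent\emph{Case $t_0+t_1\neq0$.}
By $(*)$, $\si/(\xi\zeta)$ is a polynomial in $s$. For $q\ne0,4$ it is periodic and non-constant, and for $q=0$ it has a pole. For $q=4$, the function $\si$ takes every value but $-1/2$, which forces $\al=\be=-2$.

The term of order $t^2$ in~\eqref{Fs} is then $(t_0-2\si t_1)(t_1-2\si t_0)/(1-2\si)^2$. It has a pole unless $t_0=t_1$. In that case $\hat\al=\hat\be=-2$ and $\hat t_0=\hat t_1=t/(1-8s)^2$. So $[t^3]F_s=-2/(1-8s)^2$, which contradicts $(*)$.

\smallskip\noindent\emph{Case $t_0+t_1=0$.}
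Now $[t^2]F_s=-n\xi\zeta/(1-q\si^2)^2$. If $q\neq0,4$, this must be constant, so $n\xi\zeta=(1-q\si^2)^2$. The coefficients of $\si$ and $\si^2$ give $\al+\be=4$ and $q=4$, which is excluded. If $q=4$, it equals $-\xi\zeta/(1-2\si)^2$, which forces $\al=\be=2$. Two situations remain.
\begin{itemize}
\item If $\al=\be=2$, then $\hat\al=\hat\be=2$ and $\hat t_0=-\hat t_1=(1-8s)t$. Thus $[t^i]F_s=(1-8s)^{i-2}[t^i]F$, and $[t^4]F=6$.
\item If $q=0$, then $\hat\al=0$, $\hat\be=\be n/\zeta$, $\hat t_0=-\hat t_1=\zeta^2t$ and $F_s=-t^2n\zeta\hat M(1)$. The Tutte polynomial of a map with $i-2$ edges has degree at most $i-2$. Thus $[t^i]F_s$ is a polynomial divisible by $\zeta^{i-1}=(1-2\be s)^{i-1}$.
\end{itemize}
In both situations, $(*)$ forces $[t^i]F_s=0$ for large $i$. So $F$ is a polynomial in $t$, and Proposition~\ref{prop:poly} says that $F_s$ does not depend on $s$. This is false at order $t^4$ in the first situation, and at order $t^2$ in the second.

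\subsection{Triangulations}
Put $\lambda=1+2\si$. Let $k$ be the root of
\[
\nu k^2-2\be\lambda k+\nu-2=0
\]
that equals $1$ at $s=0$. It is a simple root, and it is not constant. Put $n=\nu k^2-\be\lambda k$ and $z_1=(1-k^2)/4$. Take
\[
\hat\al=\frac{\al\lambda n}{mk},\qquad\hat\be=\frac{\be\lambda k}n,\qquad\hat\tau=\frac{m\tau}{\lambda k^3},
\]
and define
\[
z=z_1+k^2\hat z,\qquad B_s=\frac nm\hat B,\qquad A_s=\frac12+k\Big(\hat A-\frac12\Big)-\al\si B_s .
\]
Then $u=k\hat u$ and $v-\be\si u=n\hat v$, and Lemma~\ref{lem:ident} applies. Expanding $B_s$ gives
\[
\Sigma_s:=\Sigma(t,p(s))=\tau z_1(1-\nu z_1)+\frac{\lambda k^5}m\Big((1-2\nu z_1)\hat F_1-\nu k^2\hat F_2\Big).
\]
By $(*)$, the coefficient $z_1(1-\nu z_1)$ of $\tau$ is a polynomial in $s$. It is also a non-constant polynomial in $k$.

If $q\ne0,4$, it is a non-constant algebraic function of an exponential of $s$, which is impossible.

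If $q=0$ or $4$, then $\lambda=1+4s$ or $\lambda=1/(1-4s)$ respectively, so this coefficient is rational in $\lambda$. If moreover $\nu\neq0,2$, it must be invariant under $k\mapsto(\nu-2)/(\nu k)$, and no non-constant polynomial is. For $\nu=0$ we have $k=1/\lambda$, and for $\nu=2$ we have $k=\lambda$. So the coefficient has a pole, except in two situations.
\begin{itemize}
\item If $(q,\nu)=(4,0)$, then $k=1-4s$ and $\Sigma_s=\tau z_1+k^6\,\Sigma(\tau/k^4)$. The coefficient of $\tau^2$ is $-3/k^2$.
\item If $(q,\nu)=(0,2)$, then $k=1+4s$ and $\Sigma_s=\tau z_1(1-2z_1)+k^8\,\Sigma(\tau/k^4)$. The coefficient of $\tau^3$ is $k^{-4}[\tau]M_3$. By~\eqref{FK}, $[\tau]M_3$ counts triangulations with three edges equipped with a connected spanning subgraph, so it is positive.
\end{itemize}
Both contradict $(*)$. This completes the proof of Theorem~\ref{thm:count}.\qed

\section{A final question}\label{sec:final}

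It is natural to expect that the series counting $q$-colored $p$-angulations, with no catalytic variable, is not D-finite whenever $\nu\neq1$ and $(q,p-1)$ is outside the list~\eqref{list}. We have proved this for $p=3$ only. For $p\ge4$, Theorem~\ref{thm:main} gives the transcendence of $M(y)$, but not that of its individual coefficients. One obstacle is Step~2 of Proposition~\ref{prop:poly}. With more than four branch points, a one-parameter family need not realize a subgroup of finite index of the braid group.

\end{document}
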